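\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\title{Exact Dynamic Interval Scheduling on Any Number of Machines\\ (and with small weights on one)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\tilde{\mathcal{O}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\TS}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
In Dynamic Interval Scheduling, jobs with fixed start and end times are inserted and deleted, and after every update we need the largest number of jobs that $m$ machines can process. Gawrychowski and Pokorski achieved amortized update time $\Ohtilde(n^{1/3})$ for one machine and $\Ohtilde(n^{1-1/m})$ for constant $m\ge 2$. The latter bound approaches the cost of recomputation as $m$ grows.

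We show that the exponent need not grow. We give a deterministic structure with worst-case update time $\Ohtilde(\min(n^{1/2},n/m))$ for every number of machines, with no hidden dependence on $m$. For one machine we also handle weights: if they are integers between $1$ and $W$, then the exact optimum can be maintained in $\Oh(W^3\polylog n)$ amortized time.

Finally, we prove a polynomial lower bound for the unweighted problem. Under the Online Matrix-Vector Conjecture, an operation needs $\min(m^{1/3},n/m)/n^{o(1)}$ time when $m$ is a fixed power of $n$. So our structure is optimal up to subpolynomial factors for $m\ge n^{3/4}$, and no structure has update time $\Oh(n^{1/4-\epsilon})$ for all $m$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Interval Scheduling} is a set $S$ of $n$ jobs, each occupying a fixed interval of time, and a number $m$ of identical machines. A machine can process any collection of pairwise disjoint jobs, and we want to process as many jobs as possible. A greedy algorithm solves this in near-linear time for every $m$~\cite{carlisle,faigle}. If the jobs have weights and $m=1$, a textbook dynamic program finds the heaviest schedule just as quickly.

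When jobs keep arriving and being cancelled, we would like to update the optimum without solving the instance again. One update can force a linear number of changes in the optimal schedule. We therefore ask for the optimal value, and let the schedule be represented implicitly. Following~\cite{gp}, we call this problem \textsc{Dynamic Interval Scheduling}, and write DIS for one machine, DIS+ for $m$ machines, and DWIS for the weighted problem on one machine. The static problem is essentially no harder with many machines or with weights. Our subject is how much each of the two costs in the dynamic setting.

\subsection{Previous work}

Gavruskin et al.~\cite{gavruskin} solved DIS in polylogarithmic time under the promise that no interval ever contains another. Without this promise, polylogarithmic bounds were obtained for $(1+\epsilon)$-approximation by Henzinger, Neumann and Wiese~\cite{hnw}, by Bhore et al.~\cite{bhore}, and by Compton, Mitrovi\'c and Rubinfeld~\cite{compton}. The first and the last of these papers allow weights, and the last one also considers several machines.

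The closest work is that of Gawrychowski and Pokorski~\cite{gp}, who gave the first exact sublinear structures for general intervals. Their amortized update time is $\Ohtilde(n^{1/3})$ for DIS and $\Ohtilde(n^{1-1/m})$ for DIS+ with constant $m\geq 2$. To our knowledge these are still the best published bounds. The second one hides factors depending on $m$, and gives no improvement over recomputation once $m$ reaches $\log n$. We know of no polynomial lower bound for the unweighted problem on any number of machines.

For DWIS, the same paper derives an almost linear lower bound from a hypothesis on minimum weight cliques. The reduction uses polynomially large weights, so it does not apply to small ones. Moreover, minimum weight triangles can now be found in truly subcubic time~\cite{alman}. Our lower bounds rest on the Online Matrix-Vector (OMv) Conjecture~\cite{hkns}, which as far as we know remains open; see~\cite{aasw} for a recent discussion.

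\subsection{Our contribution}

Our main result is that DIS+ admits a sublinear solution for all numbers of machines at once. Throughout, $\Ohtilde(\cdot)$ hides only a fixed power of $\log n$.

\begin{theorem}\label{thm:main}
For every $1\le m\le n$, there is a deterministic structure for DIS+ on $m$ machines with worst-case update time $\Ohtilde(\min(n^{1/2},n/m))$.
\end{theorem}

This lowers the exponent of~\cite{gp} for every $m\ge3$ and removes the amortization for $m=2$. Next, we show that on one machine weights can be an obstacle only when they are large.

\begin{theorem}\label{thm:weighted}
There is a deterministic structure for DWIS with weights in $\{1,\dots,W\}$ that maintains the exact optimum in $\Oh(W^3\log^9 n)$ amortized time per update. It can list an optimal schedule in $\Oh(\log n)$ time per interval.
\end{theorem}

In particular, the update time is polylogarithmic whenever $W$ is. One could hope for a similar bound in Theorem~\ref{thm:main}. We give evidence that there is none.

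\begin{theorem}\label{thm:lower}
Let $0<\mu<1$ and $\epsilon>0$. Unless the OMv Conjecture is false, no structure for DIS+ on $m=\lfloor n^\mu\rfloor$ machines has polynomial preprocessing time and amortized update and query time $\Oh(n^{\min(\mu/3,\,1-\mu)-\epsilon})$.
\end{theorem}

For $\mu\ge 3/4$, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the complexity to be $n^{1-\mu\pm o(1)}$. For smaller $\mu$ we do not close the gap: the exponent for the worst choice of $m$ lies between $1/4$ and $1/2$. Similarly, Appendix~\ref{app:weights} shows that the factor $W^3$ cannot be replaced by $W^{1-\epsilon}$, and we leave the right power of $W$ open.

\subsection{Techniques and ideas}

\paragraph{One machine.}
We split the intervals recursively by start time. For each group we need the nearly optimal schedules that occupy an inclusion-minimal period of time. One insertion can make many of them useless, and one deletion can bring them all back. We therefore keep a schedule until one of its own intervals is deleted. It turns out that only $\Ohtilde(W^2)$ schedules per update are ever created, and that a missing one can be found without looking at those that have merely come back. Keeping formerly optimal objects and counting them over time is the idea behind the historical shortest paths of Demetrescu and Italiano~\cite{di}.

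\paragraph{Many machines.}
From~\cite{gp} we take the plan of cutting the intervals into parts and passing the state of the greedy algorithm from one part to the next. A state consists of $m$ times, and the exponent $1-1/m$ is the price of tabulating enough states. We tabulate none. An update changes each later state in at most one element, so a part only has to follow one slowly changing state. By duality, a part acts on the state as a $(\min,+)$-linear map. We show that this map is given by a single Monge matrix with a linear-size description, which can be computed by fast Monge multiplication~\cite{tiskin,ggk}. Such products have been used for dynamic string alignment and increasing subsequences~\cite{ckm,ks}. A unit change on a range of inputs of a Monge map causes a unit change on a range of outputs, and this lets us cross a part in polylogarithmic time.

\paragraph{Lower bound.}
An update moves the unweighted optimum by at most one, so a reduction cannot select a row of a matrix by inserting a heavy job. We use convex costs to make the optimal dual solutions straight lines through $k$ layers. A line is selected by updates in the first and the last layer only, at constant amortized cost, and it then tests $k$ entries of the matrix. Steering shortest paths with quadratic costs is familiar from the lower bounds for planar graphs and increasing subsequences in~\cite{ad,gj}.

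\paragraph{Conventions.}
Intervals are closed and their endpoints are pairwise distinct. Symbolic tie-breaking ensures this under either convention about touching intervals, since our structures only compare endpoints. The structures start empty, and $n$ is an upper bound on $|S|$ that is given in advance. The usual global rebuilding removes the latter assumption. A \emph{range} is a possibly empty set of consecutive elements of an ordered set. For a condition $\phi$, we write $[\phi]$ for its $0/1$ indicator.

\section{Weighted interval scheduling on one machine}\label{sec:weighted}

In this section we prove Theorem~\ref{thm:weighted}. We assume $W\le n$, as otherwise we can afford to recompute the answer.

A \emph{chain} is a set of pairwise disjoint intervals. We write $w(P)$ for the total weight of a chain $P$, and $\opt(C)$ for the largest weight of a chain in a collection $C$. The \emph{span} of a nonempty chain $P$ is $[s(P),f(P)]$, where $s(P)$ is its first start and $f(P)$ is its last end. The \emph{type} of $P$ consists of its weight and its span. A chain $Q$ \emph{dominates} $P$ if $w(Q)=w(P)$ and the span of $Q$ is contained in the span of $P$.

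\subsection{Extreme chains}

\begin{definition}
Let $\Delta\ge0$ be an integer. A nonempty chain $P\subseteq C$ is \emph{$\Delta$-good} in $C$ if $w(P)\ge\opt(C)-\Delta$. It is \emph{$\Delta$-extreme} in $C$ if, in addition, no chain in $C$ of the same weight has its span strictly contained in the span of $P$.
\end{definition}

If $P\subseteq C'\subseteq C$ and $P$ is $\Delta$-extreme in $C$, then it is also $\Delta$-extreme in $C'$.

\begin{lemma}\label{lem:through}
For any $I\in C$, the $\Delta$-extreme chains of $C$ that contain $I$ have at most $(\Delta+1)^2$ different types.
\end{lemma}
\begin{proof}
Write such a chain as $P=P^-\cup\{I\}\cup P^+$, with $P^-$ before $I$ and $P^+$ after $I$. Let $a$ be the largest weight of a chain of $C$ lying entirely before $I$. We may substitute that chain for $P^-$, so $a-\Delta\le w(P^-)\le a$. In the same way, $w(P^+)$ has at most $\Delta+1$ possible values.

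Suppose that two such chains $P,Q$ satisfy $w(P^-)=w(Q^-)$ and $w(P^+)=w(Q^+)$. If $s(P)<s(Q)$, then $Q^-\cup\{I\}\cup P^+$ has the weight of $P$ and a strictly smaller span, which is impossible. By symmetry $s(P)=s(Q)$, and likewise $f(P)=f(Q)$. Hence the two weights determine the type.
\end{proof}

Now let $C$ change over time. A \emph{record} is a chain that we decided to store at some moment. It is \emph{alive} from that moment until one of its intervals is deleted.

\begin{lemma}\label{lem:history}
Let an initially empty collection undergo $U$ insertions and deletions, and let $C_t$ be its content after $t$ of them. Suppose that every record created at time $t$ is $\Delta$-extreme in $C_t$, and that no two records of the same type are ever alive together. Then $\Oh((\Delta+1)^2\,U\log (U+1))$ records are created in total.
\end{lemma}
\begin{proof}
We treat a reinserted interval as a new one. For each interval $I$, partition the range $\{t: I\in C_t\}$ into $\Oh(\log (U+1))$ dyadic ranges $J$, and call each pair $(J,I)$ a \emph{piece}. Fix an order of all pieces by non-increasing $|J|$. For a piece $\pi=(J,I)$, let $C_\pi$ consist of the intervals $I'$ that have a piece $(J',I')$ with $J'\supseteq J$ which is not later than $\pi$ in this order. Then $C_\pi\subseteq C_t$ for every $t\in J$.

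Consider a record $P$ created at time $t$. Each interval of $P$ has exactly one piece whose range contains $t$. We charge $P$ to the latest of these pieces, say $\pi=(J,I)$. The dyadic ranges containing $t$ are nested, so $I\in P\subseteq C_\pi\subseteq C_t$. Thus $P$ is $\Delta$-extreme in $C_\pi$. By Lemma~\ref{lem:through}, the records charged to $\pi$ have at most $(\Delta+1)^2$ types. They are all created during $J$ and are all alive at the last moment of $J$, so their types are distinct. Summing over the pieces gives the bound.
\end{proof}

\subsection{Records and candidates}

We give the intervals distinct labels from $\{0,\dots,2^H-1\}$, where $H=\Oh(\log n)$, so that labels increase with start times. Such labels can be maintained with $\Oh(\log n)$ amortized time and relabelings per update~\cite{bender}. We carry out a batch of relabelings by deleting the affected intervals and then inserting them with their new labels. An update thus turns into $\Oh(\log n)$ \emph{elementary updates}, amortized. We restart the whole structure after every $n$ updates by inserting the current intervals into an empty one.

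Consider the complete binary tree whose leaves are the possible labels. For a node $v$, let $S_v$ be the set of intervals with labels below $v$, and let $\Delta_v=W\cdot\operatorname{depth}(v)$. Only nodes with nonempty $S_v$ are stored. Put $K=WH+1$, so that $\Delta_v<K$ for all $v$. Every node keeps its live records, and we maintain the following invariant.
\begin{quote}
Every $\Delta_v$-good chain in $S_v$ is dominated by a live record of $v$.
\end{quote}
The only live record of a leaf is its interval. A record of an inner node is either a copy of a record of a child, or the union of one record from each child. It stores its type and pointers to these one or two records. It dies exactly when one of them does, which we detect with reverse pointers.

Let $v$ have a left child $L$ and a right child $R$. We call their live records \emph{left} and \emph{right} records. For every pair $(a,b)$ of residues modulo $K$ we keep a balanced search tree $\TS_{a,b}$, omitting the empty ones. Its leaves are the left records $p$ with $w(p)\equiv a$, with key $f(p)$, and the right records $q$ with $w(q)\equiv b$, with key $s(q)$. Each node of $\TS_{a,b}$ stores the \emph{best} left record and the \emph{best} right record below it. Here a larger weight is better, and ties are resolved by the later start for left records and by the earlier end for right records.

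\begin{definition}
The \emph{candidates} of $v$ are the left records, the right records, and one chain for each inner node $u$ of each $\TS_{a,b}$. This chain is the union of the best left record below the left child of $u$ and the best right record below the right child of $u$, provided that both exist.
\end{definition}

The order of the keys guarantees that every candidate is a chain in $S_v$. A record of a child belongs to $K$ trees. Its creation or death therefore changes $\Oh(K\log n)$ candidates, and the changes are found in the same time.

\begin{lemma}\label{lem:candidates}
If the invariant holds at $L$ and $R$, then every $\Delta_v$-good chain in $S_v$ is dominated by a candidate of $v$.
\end{lemma}
\begin{proof}
Remove the last interval from an optimal chain of $S_L$. What remains ends before any interval of $S_R$ starts, so $\opt(S_v)\ge\opt(S_L)+\opt(S_R)-W$. Let $P$ be $\Delta_v$-good in $S_v$, and put $P_L=P\cap S_L$ and $P_R=P\cap S_R$. Then
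\[
w(P_L)\ \ge\ \opt(S_v)-\Delta_v-\opt(S_R)\ \ge\ \opt(S_L)-\Delta_L,
\]
and similarly for $P_R$. If one of the two chains is empty, a record of a child dominates $P$. Otherwise, some records $p$ and $q$ dominate $P_L$ and $P_R$, and $f(p)<s(q)$.

Take the tree $\TS_{a,b}$ that contains both $p$ and $q$, and let $p'\cup q'$ be the candidate of their lowest common ancestor. We have $w(p)\le w(p')\le\opt(S_L)<w(p)+K$ and $w(p')\equiv w(p) \pmod K$. Hence $w(p')=w(p)$, and so $s(p')\ge s(p)$. In the same way $w(q')=w(q)$ and $f(q')\le f(q)$. Thus $p'\cup q'$ dominates $P$.
\end{proof}

\subsection{Handling an update}

If every candidate became a record, the number of changes would multiply at each level. We only promote the candidates allowed by Lemma~\ref{lem:history}.

For each inner node $v$ and each weight $w$, consider the set of spans of the candidates and live records of $v$ that have weight $w$. A span is \emph{marked} if it does not belong to any of these records. The inclusion-minimal spans $[s,f]$ correspond to the maxima of the planar point set $\{(s,-f)\}$. The structure of Overmars and van Leeuwen~\cite{ovl} keeps the maxima of a planar point set in a concatenable queue, in $\Oh(\log^2n)$ time per insertion or deletion. In every node of its queues we store whether there is a marked span below. We can then find a marked minimal span, if there is one, in $\Oh(\log n)$ time. A mark is changed by a deletion followed by an insertion.

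\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
An elementary update changes $S_v$ only on one leaf-to-root path. We create or discard the record of the leaf, and process the other nodes $v$ of the path bottom-up.
\begin{enumerate}
\item Discard the records of $v$ that have died, and update the candidates of $v$.
\item If $S_v\neq\emptyset$, find the largest weight $w^*$ of a candidate. By Lemma~\ref{lem:candidates}, $w^*=\opt(S_v)$.
\item For $w=w^*-\Delta_v,\dots,w^*$, as long as some minimal span for weight $w$ is marked, turn a candidate of this weight and span into a record.
\end{enumerate}
This restores the invariant. Indeed, a $\Delta_v$-good chain is dominated by a candidate, whose span contains a minimal span for the same weight, and after step~3 that span belongs to a record. In particular, the root has a record of weight $\opt(S)$. Following its pointers lists its intervals in $\Oh(H)$ time each.

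Every new record is $\Delta_v$-extreme. Otherwise there would be a chain of the same weight with a strictly smaller span. By Lemma~\ref{lem:candidates} there would also be such a candidate, contrary to minimality. Since the span was marked, no live record of $v$ has the same type. So Lemma~\ref{lem:history} applies to every node.

A sequence of $U=\Oh(n)$ updates on an empty structure causes $\Oh(U\log n)$ elementary updates, and hence $\Oh(U\log^2n)$ changes of the sets $S_v$. It therefore creates $\Oh(UK^2\log^3n)$ records. This is polynomial in $n$, so all search trees have logarithmic height. Each record is created once and dies at most once. Each of these events changes $\Oh(K\log n)$ candidates, at a cost of $\Oh(\log^2n)$ per candidate. The total is $\Oh(UK^3\log^6n)=\Oh(UW^3\log^9n)$, which also covers the loops over $w$ in step~3.
\end{proof}

\section{Interval scheduling on any number of machines}\label{sec:machines}

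From now on the intervals are unweighted, and $\OPT(S)$ is the largest number of intervals of $S$ that $m$ machines can process. We first describe the greedy algorithm in dual terms and build a tool for Monge matrices. Then we give one structure for large $m$ and one for small $m$.

\subsection{Greedy states and piercing points}

A \emph{state} is a multiset $G$ of $m$ times, at which the machines become free. The greedy algorithm considers the intervals by increasing end time. It accepts $[s,f]$ if $G$ has an element smaller than $s$, and then it replaces the largest such element by $f$. Started from $m$ copies of $-\infty$, it accepts $\OPT(S)$ intervals~\cite{carlisle,faigle}. We write $G(x)$ for the number of elements of $G$ smaller than $x$.

Two states are \emph{adjacent} if they have at least $m-1$ elements in common, counted with multiplicity. The next lemma resembles the standard coupling for Hammersley's particle process~\cite{aldous}.

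\begin{lemma}\label{lem:adjacent}
Adjacent states remain adjacent after the same interval is considered in both.
\end{lemma}
\begin{proof}
Let $C$ be a common submultiset of size $m-1$, and let $[s,f]$ be the interval. If $C$ has no element smaller than $s$, then both new states contain $C$. Otherwise, let $\tau$ be the largest such element. Both runs accept the interval, and each removes either $\tau$ or its own element outside $C$. So both new states contain $C$ with $\tau$ replaced by $f$.
\end{proof}

A point \emph{pierces} the intervals that contain it.

\begin{lemma}\label{lem:dual}
Let $\PS$ be a set of intervals and $G$ a state. Let $\ell$ be larger than all elements of $G$ and not larger than any end time in $\PS$. Let $V\subset[-\infty,+\infty]$ be a finite set that contains the endpoints of $\PS$ and whose minimum $o$ satisfies $G(o)=0$. For points $z_0\le\dots\le z_k$ of $V$ with $k\ge0$ and $z_0\le\ell$, define their \emph{cost} as
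\[
G(z_0)+km+(\text{the number of intervals of $\PS$ pierced by no $z_i$}).
\]
Suppose that the greedy algorithm, run on $\PS$ from $G$, accepts $a$ intervals and ends in the state $G'$. Then, for every $y\in V$, the smallest cost of a sequence with $z_k\ge y$ is $a+G'(y)$.
\end{lemma}
\begin{proof}
Denote this smallest cost by $\psi(y)$. We use induction on $|\PS|$. For empty $\PS$, every sequence with $z_k\geq y$ costs at least $G(y)$. This is attained by $(y)$ if $y\le\ell$, and by $(o,y)$ otherwise.

Now add an interval $[s,f]$ that ends after all the others. We claim that $\psi$ turns into
\begin{equation}\label{eq:step}
\psi'(y)=\begin{cases}
\min(\psi(y)+1,\ \psi(s)) & \text{if } y\le s,\\
\psi(y) & \text{if } s<y\le f,\\
\psi'(o)+m & \text{if } y>f.
\end{cases}
\end{equation}
Points larger than $f$ pierce nothing and differ from $z_0$, so moving them to $f$ does not increase the cost. After this move, any sequence with $z_k\ge s$ pierces the new interval. A sequence with $z_k<s$ misses it. This gives the first two cases. In the third case the last point costs $m$ and pierces nothing, and the preceding points are unconstrained.

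It remains to check that the function $a+G'(\cdot)$ also obeys~\eqref{eq:step}. The third case holds because the new state lies within $[o,f]$. If $[s,f]$ is rejected, the function does not change, and it is constant for $y\le s$, as required. If $[s,f]$ is accepted and $f$ replaces $\tau$, the function grows by one for $y\le\tau$ and does not change for $\tau<y\le f$. This agrees with~\eqref{eq:step}, since before the step we had $G'(y)<G'(s)$ for $y\le\tau$, and $G'(y)=G'(s)$ for $\tau<y\le s$.
\end{proof}

A schedule has at most $m$ intervals through any point. Combining this with Lemma~\ref{lem:dual} for $m$ copies of $-\infty$ and $y=-\infty$, we recover a classical formula, a special case of Greene's theorem~\cite{greene}.

\begin{corollary}\label{cor:dual}
$\OPT(S)$ is the minimum, over finite sets of points $X$, of $m|X|$ plus the number of intervals not pierced by $X$. The minimum is attained by a set of endpoints.
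\end{corollary}

For the collection of intervals under consideration, let $c(x,y)$ be the number of intervals $[s,f]$ with $x<s$ and $f<y$. A \emph{walk} with $k$ edges is any sequence $z_0,\dots,z_k$ of points of $V$. Its \emph{length} is $km+\sum_{i=1}^k c(z_{i-1},z_i)$. A walk must jump over every interval that lies between its ends and that it does not pierce. Hence
\begin{equation}\label{eq:walk}
\sum_{i=1}^k c(z_{i-1},z_i)\ \ge\ \text{the number of intervals inside $(z_0,z_k)$ pierced by no $z_i$},
\end{equation}
with equality if the walk is non-decreasing.

\subsection{Lower envelopes of Monge matrices}

A matrix $A$ with ordered rows and columns is \emph{Monge} if $A(x,y)+A(x',y')\le A(x,y')+A(x',y)$ whenever $x\le x'$ and $y\le y'$. Equivalently, for all $x,x',y,y'$,
\begin{equation}\label{eq:monge}
A(\min(x,x'),\min(y,y'))+A(\max(x,x'),\max(y,y'))\ \le\ A(x,y)+A(x',y').
\end{equation}
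The matrix $c$ is Monge, because it is a sum of the Monge matrices $[x<s]\cdot[y>f]$.

Given an integer $h(x)$ for each row, the \emph{envelope} of $A$ is $E(y)=\min_x\,(h(x)+A(x,y))$. The rows attaining this minimum are \emph{optimal} for $y$. The tree used below is standard~\cite{ovl,kmns}. What matters for us is the form of the change in (b).

\begin{lemma}\label{lem:envelope}
Let $A$ be an integer Monge matrix with at most $r=\Oh(n)$ rows and columns, whose entries can be computed in $\Ohtilde(1)$ time. In $\Ohtilde(r)$ time we can build a structure that supports the following operations in $\Ohtilde(1)$ worst-case time.
\begin{itemize}
\item[(a)] Return $E(y)$ for a given column $y$.
\item[(b)] Add $\delta\in\{-1,+1\}$ to $h$ on a range of rows. This adds $\delta$ to $E$ on a range of columns and changes nothing elsewhere. The operation returns that range.
\item[(c)] Insert or delete a row, provided that the matrix stays Monge.
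\end{itemize}
\end{lemma}
\begin{proof}
We keep $h$ in a search tree that supports additions on ranges, and we keep the rows in the leaves of an AVL tree. Let $E_u$ be the envelope of the rows below a node $u$. For a node $u$ with left child $u_1$ and right child $u_2$, the function $D_u=E_{u_2}-E_{u_1}$ is non-increasing. To see this, let $y<y'$, let $x$ attain $E_{u_1}(y')$, and let $x'$ attain $E_{u_2}(y)$. Then
\[
E_{u_1}(y)+E_{u_2}(y')\ \le\ h(x)+h(x')+A(x,y)+A(x',y')\ \le\ E_{u_1}(y')+E_{u_2}(y).
\]
In $u$ we store two thresholds: where $D_u$ stops being positive, and where it becomes negative. One descent from a node then finds the first, or the last, optimal row below it for a given column. Both rows are non-decreasing functions of the column. This gives (a). It also lets us compute the thresholds of $u$ by binary search once those of its descendants are known, so the tree can be built bottom-up.

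An addition on a range $J$ changes $D_u$ only if some, but not all, rows below $u$ belong to $J$. There are $\Oh(\log n)$ such nodes, and we recompute them bottom-up. Operation (c) also affects $\Oh(\log n)$ nodes.

Let $\delta=+1$. All values are integers, so $E(y)$ grows by one if all optimal rows for $y$ lie in $J$, and otherwise it stays the same. The first optimal row is at least $\min J$ for a suffix of the columns, and the last one is at most $\max J$ for a prefix. We find the intersection of the two by binary search before making the change. For $\delta=-1$, we make the change first and then find the range on which undoing it would increase $E$.
\end{proof}

\subsection{An $\Ohtilde(n/m)$-time algorithm}

\begin{theorem}\label{thm:large}
There is a deterministic structure for DIS+ with worst-case update time $\Ohtilde(1+\OPT(S)/m)$.
\end{theorem}
\begin{proof}
Let $g(-\infty)=0$. For $y>-\infty$, let $g(y)$ be $m$ plus the optimum for the intervals that end before $y$. Thus $\OPT(S)=g(+\infty)-m$. Let $V$ be any finite set that contains $\pm\infty$ and all endpoints. By Corollary~\ref{cor:dual} and~\eqref{eq:walk}, for $y\in V$ the value $g(y)$ is the length of a shortest walk from $-\infty$ to $y$. Therefore $g$ is a fixed point of the operator $T$ given by
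\[
(Th)(-\infty)=0,\qquad (Th)(y)=m+\min_{x\in V}\,(h(x)+c(x,y))\quad\text{for } y\in V\setminus\{-\infty\}.
\]
Between updates, $V$ consists of $\pm\infty$ and the endpoints, and we keep the structure of Lemma~\ref{lem:envelope} for the matrix $c$ with rows $V$ and $h=g$. The entries of $c$ are two-dimensional range counts, for which updates and queries take $\Ohtilde(1)$ worst-case time~\cite{wl}. We regard every $y\in[-\infty,+\infty]$ as a column. The function $c(x,\cdot)$ changes only when $y$ passes an end time, so a nontrivial threshold has the form $y>f$. We find it by binary search over $V$ and store it as the number $f$.

Suppose that $[s,f]$ is inserted ($\delta=+1$) or deleted ($\delta=-1$). Before an insertion, we add $s$ and $f$ to $V$. For each of these points $y$ we set $h(y)=m+E(y)$, which is $g(y)$ for the old set of intervals. In both cases we now have $Th=h$.

Next we change $c(x,y)$ by $\delta\cdot[x<s]\cdot[y>f]$. If all rows below a node $u$ are smaller than $s$, or none is, then the function $D_u$ stays the same. So only one path of the tree has to be recomputed. The columns $y\le f$ are unaffected, and for the columns $y>f$ the change acts as operation (b) on the rows $x<s$. Hence $E$ changes by $\delta$ on a range, which we find as in Lemma~\ref{lem:envelope}. At this point
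\begin{equation}\label{eq:defect}
\text{$Th-h$ equals $\delta$ on a known range $J\subseteq V\setminus\{-\infty\}$, and $0$ elsewhere.}
\end{equation}
While $J$ is nonempty, we add $\delta$ to $h$ on $J$, and replace $J$ by the returned range restricted to $V\setminus\{-\infty\}$. Such a round replaces $h$ by $Th$, preserves~\eqref{eq:defect}, and takes $\Ohtilde(1)$ time.

Let $h_0\ge0$ be the function before the first round. Unfolding the definition of $T$ shows that $(T^jh_0)(y)$ is a minimum of two kinds of values. The first are the lengths of the walks from $-\infty$ to $y$ that have at most $j$ edges and do not return to $-\infty$. The second are sums of some $h_0(x)$ and the length of a walk with exactly $j$ edges, and these are at least $jm$. Let $g$ now refer to the new set of intervals, and let $jm>m+\OPT(S)$. Then $jm>g(y)$ for all $y$, so shortest walks have fewer than $j$ edges and $T^jh_0=g$. Thus the loop stops after $\Oh(1+\OPT(S)/m)$ rounds. When it stops, $h$ is a fixed point of $T$, so $h=T^jh_0=g$ for all large $j$. After a deletion we finish by removing the rows $s$ and $f$.
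\end{proof}

\subsection{The matrix of a part}

We now fix a set $\PS$ of $b\ge1$ intervals and study how it acts on states. We assume that its endpoints are $1,\dots,2b$. Let $R=2b+1$ and $V=\{0,\dots,R\}$, let $\ell$ be the smallest end time, and let $c$ count the intervals of $\PS$. We consider entry states $G$ with elements in $\{0,\dots,\ell-1\}$. Define
\[
B(z,y)=c(z,R)+(b+m+1)\cdot\max(0,y-z).
\]
This matrix is Monge, because its second term is a convex function of $y-z$. For $k\ge0$, let $A_k(x,y)$ be the minimum, over all walks $z_0=x,z_1,\dots,z_k$, of the length of the walk plus $B(z_k,y)$. Both $c$ and $B$ are non-increasing in their first argument, and $c(\cdot,z)=0$ for $z\le\ell$. So in this minimum we may always assume that $z_1,\dots,z_k\ge\ell$.

Suppose that the greedy algorithm, run on $\PS$ from $G$, accepts $a$ intervals and ends in $G'$. Then
\begin{equation}\label{eq:transfer}
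a+G'(y)=\min_{k\ge0,\ x\le\ell}\ \bigl(G(x)+A_k(x,y)\bigr)\qquad\text{for all } y\in V.
\end{equation}
Indeed, an interval not pierced by $z_0\le\ell$ starts after $z_0$. So by~\eqref{eq:walk}, an optimal sequence from Lemma~\ref{lem:dual} contributes exactly its cost to the right side. Conversely, a walk with $z_k<y$ contributes more than $b+m\ge a+G'(y)$. A walk with $z_k\ge y$ and $z_1,\dots,z_k\ge\ell$ contributes at least the cost of its sorted version, again by~\eqref{eq:walk}.

A minimum of several Monge matrices need not be Monge. We avoid taking the minimum over $k$ by stacking the matrices $A_k$ on top of each other.

\begin{lemma}\label{lem:stack}
Order the pairs $(k,x)$ with $k\ge0$ and $0\le x\le\ell$ lexicographically. The matrix with entry $A_k(x,y)$ in row $(k,x)$ and column $y$ is Monge.
\end{lemma}
\begin{proof}
Let $(k,x)<(k',x')$ and $y<y'$, and put $d=k'-k$. Take a walk $u_0,\dots,u_k$ attaining $A_k(x,y')$, and a walk $v_0,\dots,v_{k'}$ attaining $A_{k'}(x',y)$ with $v_i\ge\ell$ for $i\geq1$. We have $u_0\le v_d$: either $d=0$ and $x<x'$, or $x\le\ell\le v_d$.

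For $i=0,\dots,k$, replace $u_i$ by the smaller and $v_{i+d}$ by the larger of these two points. Both walks keep their first point and their number of edges. We evaluate the new $u$ at the column $y$ and the new $v$ at the column $y'$. By~\eqref{eq:monge} for $c$ and for $B$, the total value has not increased. Hence $A_k(x,y)+A_{k'}(x',y')\le A_k(x,y')+A_{k'}(x',y)$.
\end{proof}

Next we show that four values of $k$ suffice, regardless of the state. Let $p\le q$. By~\eqref{eq:walk} and $m>0$, every shortest walk from $p$ to $q$ is strictly increasing. We call it \emph{minimal} if it has the fewest edges among the shortest walks, and we denote this number of edges by $\kappa(p,q)$. Every subwalk of a minimal walk is minimal. Let $\kappa^*=\kappa(\ell,R)$.

\begin{lemma}\label{lem:four}
For all $x\le\ell$ and $y\in V$, the minimum of $A_k(x,y)$ over $k\ge0$ is attained for some $k$ with $\kappa^*-2\le k\le\kappa^*+1$.
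\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:mono}
\kappa(p',q')\le\kappa(p,q)\qquad\text{whenever } p\le p'\le q'\le q.
\end{equation}
It is enough to move one end at a time, and by symmetry we may assume $p=p'$. Suppose that a minimal walk $u$ from $p$ to $q$ has $i$ edges, and a minimal walk $v$ from $p$ to $q'$ has $j>i$ edges. Prepend $j-i$ copies of $p$ to $u$, and take the pointwise minimum and maximum with $v$. The maximum is a walk from $p$ to $q$ with $j$ edges. The minimum, with the added copies of $p$ removed, is a walk from $p$ to $q'$ with $i$ edges. By~\eqref{eq:monge} and $c(p,p)=0$, their total length is at most that of the original walks. So both are shortest, which contradicts the minimality of $v$.

Now take the smallest $k$ that minimizes $A_k(x,y)$, and a walk $z_0,\dots,z_k$ that attains this value with $z_i\ge\ell$ for $i\ge1$. It is a minimal walk from $x$ to $z_k$. If $k\ge1$, then~\eqref{eq:mono} gives $k-1=\kappa(z_1,z_k)\le\kappa^*$.

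For the lower bound we may assume $\kappa^*\ge3$. Let $p<t<R$ be the last three points of a minimal walk from $\ell$ to $R$. Skipping $t$ must make that walk strictly longer, so $c(p,R)-c(p,t)>m+c(t,R)$. If $z_k\le p$, then the Monge property gives $c(z_k,R)-c(z_k,t)>m+c(t,R)$. Appending $t$ to $z$ would then show $A_{k+1}(x,y)<A_k(x,y)$, which is impossible. Hence $z_k>p$, and~\eqref{eq:mono} gives $k=\kappa(x,z_k)\ge\kappa(\ell,p)=\kappa^*-2$.
\end{proof}

To compute these matrices we use a generalization of Tiskin's algorithm~\cite{tiskin}. The \emph{densities} of a matrix $A$ are the numbers
\[
A^\square(x,y)=A(x,y+1)+A(x+1,y)-A(x,y)-A(x+1,y+1).
\]
A matrix is Monge exactly when its densities are non-negative. Its \emph{condensed representation} consists of its first row, its first column and its nonzero densities. We write $\otimes$ for the $(\min,+)$-product.

\begin{theorem}[Gawrychowski, Gorbachev and Kociumaka~\cite{ggk}]\label{thm:ggk}
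Let $A$ and $A'$ be Monge matrices given by condensed representations of total size $r$. Then $A\otimes A'$ is Monge, and its condensed representation has size $\Oh(r)$ and can be computed deterministically in $\Oh(r\log r)$ time. Moreover, a condensed representation of size $r$ can be preprocessed in $\Oh(r\log r)$ time so that any entry can be returned in $\Oh(\log r)$ time.
\end{theorem}

\begin{lemma}\label{lem:compute}
In $\Ohtilde(b)$ time we can compute $\kappa^*$ and provide $\Ohtilde(1)$-time access to the entries of $A_k$ for all $k\geq 0$ with $\kappa^*-2\le k\le\kappa^*+1$.
\end{lemma}
\begin{proof}
Minimal walks are the shortest increasing walks for the edge lengths $(R+1)(m+c(x,y))+1$, and these lengths form a Monge matrix. We compute the distances from $\ell$ to $\ell+1,\dots,R$ in this order, each with one query and one row insertion in Lemma~\ref{lem:envelope}. The last distance modulo $R+1$ is $\kappa^*$.

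We have $A_0=B$ and $A_k=km+c^{\otimes k}\otimes B$ for $k\geq1$. The matrix $c$ has one nonzero density per interval, and $B$ has at most $R$ nonzero densities. All entries of every power of $c$ are integers between $0$ and $b$. The densities of such a power are non-negative integers whose sum telescopes to at most $2b$, so its condensed representation has size $\Oh(b)$. As $k\le R+1$, repeated squaring needs $\Oh(\log (b+1))$ applications of Theorem~\ref{thm:ggk}.
\end{proof}

\subsection{An $\Ohtilde(n^{1/2})$-time algorithm}

We return to intervals with arbitrary endpoints.

\begin{lemma}\label{lem:part}
Let $\PS$ be a set of $b\ge1$ intervals, and let $G$ be a state whose elements precede all end times of $\PS$. In $\Ohtilde(b+m)$ time we can build a structure that stores the number $a$ of accepted intervals and the exit state $G'$ of the greedy algorithm run on $\PS$ from $G$. An element of $G$ can be replaced by any other time preceding all end times of $\PS$ in $\Ohtilde(1)$ worst-case time. This replaces at most one element of $G'$, and the structure reports the replacement.
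\end{lemma}
\begin{proof}
We first round the state, as in~\cite{gp}. We replace the endpoints of $\PS$ by their ranks, and each element of $G$ by the number of endpoints that are not larger than it. This preserves all comparisons with start times, and hence all decisions of the greedy algorithm.

We apply Lemma~\ref{lem:envelope} to the matrix of Lemma~\ref{lem:stack}, restricted to the at most four values of $k$ from Lemma~\ref{lem:four}, with $h(k,x)=G(x)$. The matrix has $\Oh(b)$ rows and columns, and Lemma~\ref{lem:compute} provides its entries. By~\eqref{eq:transfer}, the envelope is $E(y)=a+G'(y)$. So $a=E(0)$, and $y$ occurs $E(y+1)-E(y)$ times in the rounded exit state. Replacing an element of $G$ changes the function $G(\cdot)$ by $+1$ or by $-1$ on one range. This takes at most four operations (b). Each of them changes at most two multiplicities, by one, at the ends of the returned range.

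It remains to undo the rounding. An element $y\ge\ell$ of the exit state is the end time of rank $y$. For $y<\ell$, consider the elements of $G$ that were rounded to $y$. The greedy algorithm uses them from the largest to the smallest. So the survivors are the smallest ones, and we know how many there are. We keep $G$ in a search tree with rank queries. An operation changes $\Oh(1)$ of these groups by one element, and $\Oh(1)$ multiplicities by $\Oh(1)$. We can therefore list $\Oh(1)$ insertions and deletions that turn the old exit state into the new one. By Lemma~\ref{lem:adjacent}, at most one replacement is left after we cancel equal elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m>\sqrt n$ we use Theorem~\ref{thm:large}. Let $m\le\sqrt n$ and $b=\lceil\sqrt n\rceil$. We sort the intervals by end time and cut the sequence into nonempty parts. Each part has at most $2b$ intervals, and any two consecutive parts have more than $b$ intervals together. So there are $\Oh(\sqrt n)$ parts. After an update, these conditions are restored by halving one part, merging two consecutive parts, or removing an empty one.

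Each part has the structure of Lemma~\ref{lem:part}. The entry state of the first part consists of $m$ copies of $-\infty$, and the entry state of any other part is the exit state of its predecessor. The answer is the sum of the values $a$ over all parts.

An update modifies $\Oh(1)$ consecutive parts, and the state entering the first of them is unchanged. We rebuild these parts in $\Ohtilde(b+m)=\Ohtilde(\sqrt n)$ time. Compare the runs of the greedy algorithm with and without the updated interval. Their states are equal until this interval is considered, and adjacent right afterwards. By Lemma~\ref{lem:adjacent} they stay adjacent. Hence the entry state of the next part changes by at most one replacement, which we find by comparing the two states in $\Ohtilde(m)$ time. We pass the replacement through the remaining parts in $\Ohtilde(1)$ time per part.
\end{proof}

\section{Lower bound for many machines}\label{sec:lower}

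In the OMv problem we are given a Boolean $N\times N$ matrix $M$, followed by $N$ Boolean vectors $u$. Each Boolean product $Mu$ must be output before the next vector is revealed.

\begin{conjecture}[OMv Conjecture~\cite{hkns}]
For every $\epsilon>0$, no algorithm solves OMv in total time $\Oh(N^{3-\epsilon})$ with error probability at most $1/3$.
\end{conjecture}

The reduction has two steps. We first show that DIS+ can minimize certain functions of a sequence of integer variables, and then we encode a matrix in such a function.

\subsection{Encoding functions by intervals}

Consider variables $y_0,\dots,y_t$ with values in $\{0,\dots,R\}$. A \emph{term} is a function of the form $[y_i\le a]$, $[y_i>b]$ or $[y_{i-1}\le a]\cdot[y_i>b]$, where $0\le a,b<R$.

\begin{lemma}\label{lem:encode}
There is a fixed collection of $(t+1)m$ intervals, and an interval for each term, with the following property. Let $F$ be a sum of terms, possibly with repetitions, in which every variable occurs at most $m$ times. Then the optimum on $m$ machines for the fixed intervals together with the intervals of the terms of $F$ is $(t+1)m+\min F$.
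\end{lemma}
\begin{proof}
Let $o_i=i(R+1)$, and call $[o_i,o_i+R]$ the $i$-th \emph{zone}. The fixed collection has $m$ copies of each zone. The three kinds of terms correspond, in order, to the intervals
\[
[o_i+a+1,\ o_i+R],\qquad [o_i,\ o_i+b],\qquad [o_{i-1}+a+1,\ o_i+b].
\]
To make the endpoints distinct, we extend all intervals on both sides by different amounts smaller than $1/3$. Rounding a point to the nearest integer keeps all its intervals pierced. So in Corollary~\ref{cor:dual} we may assume that $X$ consists of integer points of the zones.

If a zone contains no point of $X$, then adding one costs $m$ and pierces at least $m$ new intervals. If a zone contains several points, then removing one saves $m$, and only the at most $m$ intervals of terms that meet this zone can become unpierced. So some optimal $X$ has exactly one point $o_i+y_i$ in each zone. For such a set, the interval of a term is unpierced exactly when the term equals $1$.
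\end{proof}

An integer function $\varphi$ of one variable is a constant plus $\sum_a|\varphi(a+1)-\varphi(a)|$ terms. We call this number the \emph{variation} of $\varphi$. An integer Monge function $C$ of two consecutive variables satisfies
\begin{equation}\label{eq:decompose}
C(y,y')=C(y,0)+C(R,y')-C(R,0)+\sum_{0\le a,b<R}C^\square(a,b)\,[y\le a]\,[y'>b].
\end{equation}
So it is also a constant plus a sum of terms. Their number is the sum of the densities plus the variations of $C(\cdot,0)$ and $C(R,\cdot)$. The reduction keeps track of all additive constants separately.

\subsection{Encoding a matrix}

\begin{lemma}\label{lem:block}
There is a constant $\gamma$ with the following property. Let $k\geq 1$ satisfy $\gamma k^3\le m$ and $6km\le n$, and let $M$ be a Boolean matrix with $k^3$ rows and $k$ columns. In time polynomial in $n$ we can construct an instance of DIS+ on $m$ machines with which any product $Mu$ can be computed using $\Oh(k^3)$ updates, queries and additional time. The instance never has more than $n$ intervals, and it returns to its initial content after each product.
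\end{lemma}
\begin{proof}
We index the columns of $M$ by $j\in\{1,\dots,k\}$, and the rows by pairs $(p,d)$ with $0\le p<k^2$ and $d\in\{0,2,\dots,2k-2\}$. The variables are $x_0,z_1,x_1,\dots,z_k,x_k$, in this order, and $R=6k^2$. The row $(p,d)$ will correspond to the line $x_j=p+jd$.

Let $q\colon\mathbb Z\to\mathbb Z$ satisfy $q(t)=t(t-1)$ for $|t|\le2k+2$, and continue linearly on both sides. That is, the second difference $q''(t)=q(t+1)-2q(t)+q(t-1)$ is $2$ for $|t|\le2k+1$ and $0$ otherwise. For $|e|\le2k-2$ put
\[
q_e(t)=q(t)-2et+e(e+1).
\]
This function is convex and equals $(t-e)(t-e-1)$ for $e-1\le t\le e+2$. Hence it vanishes at $e$ and $e+1$ and is positive elsewhere.

The matrix is stored in $0/1$ functions $\pi_1,\dots,\pi_k$. For each row $(p,d)$ we set
\[
\pi_j(x,\ 2x+d+1)=M[(p,d),j],\qquad\text{where } x=p+(j-1)d.
\]
The arguments determine $d$ and $p$, so these assignments do not conflict. All other values of $\pi_j$ are $0$. For a vector $u$ and a row $(p,d)$, consider
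\[
F=[x_0\ne p]+\sum_{j=1}^k\Bigl(q_d(z_j-2x_{j-1})+q_{-d}(z_j-2x_j)+u_j\cdot[z_j\text{ is even}]+\pi_j(x_{j-1},z_j)\Bigr).
\]

\emph{The minimum of $F$.} All summands are non-negative. The two convex summands with index $j$ vanish exactly when $z_j-2x_{j-1}\in\{d,d+1\}$ and $z_j-2x_j\in\{-d,-d+1\}$. The difference of these two expressions is even, so this is equivalent to
\[
x_j=x_{j-1}+d\qquad\text{and}\qquad z_j\in\{2x_{j-1}+d,\ 2x_{j-1}+d+1\}.
\]
Thus $F=0$ forces $x_j=p+jd$ for all $j$, and leaves two independent choices for each $z_j$. All these values lie in $\{0,\dots,R\}$. The even choice of $z_j$ costs $u_j$, and the odd choice costs $M[(p,d),j]$. Therefore $\min F=0$ if and only if the entry $(p,d)$ of $Mu$ is $0$.

\emph{The terms of $F$.} The dependence on $d$ telescopes, and we obtain
\begin{equation}\label{eq:telescope}
F=F_0+\sum_{j=1}^k u_j\cdot[z_j\text{ is even}]+4d\,(x_0-x_k)+[x_0\ne p]+2kd^2,
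\end{equation}
where $F_0=\sum_j\bigl(q(z_j-2x_{j-1})+\pi_j(x_{j-1},z_j)\bigr)+\sum_j q(z_j-2x_j)$ depends only on $M$.

The density of $q(z-2x)$ at $(x,z)$ is $q''(t)+q''(t-1)$ with $t=z-2x$, whichever of the two variables comes first. It lies between $0$ and $4$, and it vanishes for $|t|>2k+2$. The density of $\pi_j$ lies between $-2$ and $2$. It can be nonzero only if one of $t-2,\dots,t+1$ belongs to $\{1,\dots,2k-1\}$. In that case $0\le t\le2k+1$, and the density of $q(z-2x)$ is $4$. So each summand of $F_0$ is a Monge function of two consecutive variables, and its densities sum to $\Oh(Rk)$. The slopes of $q$ are $\Oh(k)$ in absolute value, so the variations in~\eqref{eq:decompose} are $\Oh(Rk)$ as well.

The remaining summands of~\eqref{eq:telescope} are functions of single variables, with variation $\Oh(Rk)$. Hence, up to a known additive constant, $F$ is a sum of terms in which each variable occurs at most $\gamma k^3\le m$ times, for a suitable constant $\gamma$. Lemma~\ref{lem:encode} represents it with at most $2(2k+1)m\le n$ intervals.

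\emph{Computing a product.} The initial instance represents $F_0$. Given $u$, we insert the at most $kR$ terms of the parity summands. Then we go through $d=0,2,\dots,2k-2$. Increasing $d$ by two adds $8x_0-8x_k$, which takes $16R$ insertions. For each $d$ and each $p$, we insert the at most two terms of $[x_0\ne p]$, read $\min F$ from the optimum, and delete these terms. At the end we delete everything else that was inserted. This makes $\Oh(kR+k^3)=\Oh(k^3)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nu=\min(\mu/3,1-\mu)$. We may assume $\epsilon<\nu$. Suppose that a structure as in the statement exists, and take an instance of OMv of size $N$. Set $n=\lfloor N^\eta\rfloor$ for a constant $0<\eta<1$. We choose $\eta$ so small that constructing and preprocessing an instance from Lemma~\ref{lem:block} takes $\Oh(N^{1/2})$ time. The largest $k$ allowed by that lemma is $\Theta(n^\nu)$, and $k^3\le N$.

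We pad the matrix with zeros, cut it into $\Oh(N^2/k^4)$ blocks of size $k^3\times k$, and build one structure per block. We multiply each vector by every block and combine the results. The total time is
\[
\Oh\Bigl(N^{2.5}+N\cdot\frac{N^2}{k^4}\cdot k^3\cdot n^{\nu-\epsilon}\Bigr)=\Oh\bigl(N^{2.5}+N^{3-\eta\epsilon}\bigr),
\]
which contradicts the conjecture. The operations do not depend on the answers to the queries. So the bound also holds for randomized structures with bounded error against an oblivious adversary, by taking the majority of $\Oh(\log N)$ copies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aasw}
Amir Abboud, Shyan Akmal, Ron Safier, and Nathan Wallheimer.
Lower bounds for structured OMv, APSP, and triangle detection.
arXiv:2611.39095, 2026.

\bibitem{ad}
Amir Abboud and S{\o}ren Dahlgaard.
Popular conjectures as a barrier for dynamic planar graph algorithms.
In \emph{FOCS}, 2016.

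\bibitem{aldous}
David Aldous and Persi Diaconis.
Hammersley's interacting particle process and longest increasing subsequences.
\emph{Probability Theory and Related Fields}, 103:199--213, 1995.

\bibitem{alman}
Josh Alman and Virginia Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{bender}
Michael A. Bender, Richard Cole, Erik D. Demaine, Martin Farach-Colton, and Jack Zito.
Two simplified algorithms for maintaining order in a list.
In \emph{ESA}, 2002.

\bibitem{bhore}
Sujoy Bhore, Jean Cardinal, John Iacono, and Grigorios Koumoutsos.
Dynamic geometric independent set.
arXiv:2007.08643, 2020.

\bibitem{carlisle}
Martin C. Carlisle and Errol L. Lloyd.
On the $k$-coloring of intervals.
\emph{Discrete Applied Mathematics}, 59(3):225--235, 1995.

\bibitem{ckm}
Panagiotis Charalampopoulos, Tomasz Kociumaka, and Shay Mozes.
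Dynamic string alignment.
In \emph{CPM}, 2020.

\bibitem{compton}
Spencer Compton, Slobodan Mitrovi\'c, and Ronitt Rubinfeld.
New partitioning techniques and faster algorithms for approximate interval scheduling.
arXiv:2012.15002.

\bibitem{di}
Camil Demetrescu and Giuseppe F. Italiano.
A new approach to dynamic all pairs shortest paths.
\emph{J. ACM}, 51(6):968--992, 2004.

\bibitem{faigle}
Ulrich Faigle and Willem M. Nawijn.
Note on scheduling intervals on-line.
\emph{Discrete Applied Mathematics}, 58(1):13--17, 1995.

\bibitem{gavruskin}
Alexander Gavruskin, Bakhadyr Khoussainov, Mikhail Kokho, and Jiamou Liu.
Dynamic algorithms for monotonic interval scheduling problem.
\emph{Theoretical Computer Science}, 562:227--242, 2015.

\bibitem{ggk}
Pawe{\l} Gawrychowski, Egor Gorbachev, and Tomasz Kociumaka.
Core-sparse Monge matrix multiplication: Improved algorithm and applications.
arXiv:2408.04613.

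\bibitem{gj}
Pawe{\l} Gawrychowski and Wojciech Janczewski.
Conditional lower bounds for variants of dynamic LIS.
arXiv preprint, 2021.

\bibitem{gp}
Pawe{\l} Gawrychowski and Karol Pokorski.
Sublinear dynamic interval scheduling (on one or multiple machines).
arXiv:2203.14310, 2022.

\bibitem{greene}
Curtis Greene.
Some partitions associated with a partially ordered set.
\emph{J. Combinatorial Theory, Series A}, 20(1):69--79, 1976.

\bibitem{hkns}
Monika Henzinger, Sebastian Krinninger, Danupon Nanongkai, and Thatchaphol Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
In \emph{STOC}, 2015.

\bibitem{hnw}
Monika Henzinger, Stefan Neumann, and Andreas Wiese.
Dynamic approximate maximum independent set of intervals, hypercubes and hyperrectangles.
In \emph{SoCG}, 2020.

\bibitem{kmns}
Haim Kaplan, Shay Mozes, Yahav Nussbaum, and Micha Sharir.
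Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications.
In \emph{SODA}, 2012.

\bibitem{ks}
Tomasz Kociumaka and Saeed Seddighin.
Improved dynamic algorithms for longest increasing subsequence.
In \emph{STOC}, 2021.

\bibitem{ovl}
Mark H. Overmars and Jan van Leeuwen.
Maintenance of configurations in the plane.
\emph{J. Computer and System Sciences}, 23(2):166--204, 1981.

\bibitem{tiskin}
Alexander Tiskin.
Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica}, 71(4):859--888, 2015.

\bibitem{wl}
Dan E. Willard and George S. Lueker.
Adding range restriction capability to dynamic data structures.
\emph{J. ACM}, 32(3):597--617, 1985.

\end{thebibliography}

\appendix

\section{Lower bound for small weights}\label{app:weights}

The reduction of~\cite{gp} rewards intervals for their length, so that a heaviest schedule tiles a segment whenever possible. The same device shows that Theorem~\ref{thm:weighted} must depend polynomially on $W$.

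\begin{proposition}
Let $\epsilon>0$. Unless the OMv Conjecture is false, DWIS with weights in $\{1,\dots,W\}$ cannot be solved in $\Oh(W^{1-\epsilon}\polylog n)$ amortized time per operation.
\end{proposition}
\begin{proof}
We use half-open intervals, each weighted by its length, so $W=2N$ suffices. For every entry $M[i,j]=1$, where $1\le i,j\le N$, we insert $[j,N+i)$. Given a vector $u$, we insert $[0,j)$ for all $j$ with $u_j=1$. Then, for each $i$, we insert $[N+i,2N+1)$, read the optimum, and delete this interval. The optimum is $2N+1$ exactly when some chain tiles $[0,2N+1)$, that is, when $u_j=M[i,j]=1$ for some $j$. Finally we delete the intervals of $u$. All $N$ vectors take $\Oh(N^2)$ operations, so the assumed structure would solve OMv in $\Ohtilde(N^{3-\epsilon}+N^2)$ time.
\end{proof}

\end{document}
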